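# The nematic phase and the low-temperature phase diagram of the quantum ferromagnetic $J_1$-$J_2$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the square-lattice $J_1$-$J_2$ Ising model, in a longitudinal field and a weak transverse field, has a nematic phase for every ratio $|J_2|/J_1>1/2$. The evidence for this phase has so far come from cluster approximations and simulations. At low temperature $T$ it occupies a window of longitudinal fields whose width is, up to constant factors, $Te^{-4J_1/3T}$. We obtain its order parameter asymptotically, and prove stripe order below the window and a unique paramagnetic state above it. The phase survives transverse fields of order $Te^{-2J_1/3T}$, and in the classical model it reaches arbitrarily low temperatures.

## I. Introduction

Competing interactions often produce stripes, which break both the rotations and the translations of a lattice. The two symmetries need not be restored together, and the intermediate phase, with orientational but no positional order, is called nematic. Deciding whether a microscopic model has such a phase is delicate, because it may fill a very thin region of the phase diagram.

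The $J_1$-$J_2$ Ising model is among the simplest candidates. Its stripe transition has been studied in both the classical and the quantum case [1,2]. Guerrero, Stariolo and Almarza [3] found a nematic phase in a longitudinal field, using the cluster variational method and Monte Carlo simulations. Domínguez, Lopetegui and Mulet [4] found it in the presence of a transverse field as well, using a quantum cluster variational method. We know of no proof that the phase exists, even in the classical model.

Proofs of nematic order are available for classical lattice gases of rods, rectangles and interacting dimers [5–8], whose particles are anisotropic from the start. The closest in method is the proof of columnar order for hard squares by Hadas and Peled [9], adapted to dimers by He [8]. From [9] we borrow the use of mesoscopic rectangles crossed by long lines, of chessboard estimates in infinite volume, and of disagreement percolation [10].

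Here we establish the nematic phase of the spin model without approximation and determine its width. This needs two further ingredients. One is a bound on bent, branched and quantum-fluctuating clusters of reversed spins. The other is an anisotropic percolation estimate that holds to within a constant factor of the paramagnetic boundary.

Section II presents the model and what is known about it. Section III sets up the method. Section IV states and proves the results, and Section V concludes. One combinatorial lemma is proved in the Appendix.

## II. The Model

The Hamiltonian is

$$
\hat{\mathcal H}=-J_1\sum_{\langle ij\rangle}\hat\sigma^x_i\hat\sigma^x_j-J_2\sum_{\langle\langle ij\rangle\rangle}\hat\sigma^x_i\hat\sigma^x_j-\sum_i\left(h_x\hat\sigma^x_i+h_z\hat\sigma^z_i\right),
$$

with $J_1>0$, $J_2<-J_1/2$ and $h_x\ge0$. Number the sites of a plaquette cyclically, and let $m_i=\langle\hat\sigma_i^x\rangle$ and $l_{ij}=\langle\hat\sigma^x_i\hat\sigma^x_j\rangle$. As in [4], the positional and orientational order parameters are

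$$
M_x=\frac{|m_1-m_4|}2,\qquad M_y=\frac{|m_1-m_2|}2,\qquad Q=\frac{|l_{12}+l_{34}-l_{14}-l_{23}|}4 .
$$

The classical ground state changes from striped to polarized at $h_s=4|J_2|-2J_1>0$. Earlier studies differ on the low-temperature behavior near this field. For $J_2=-J_1$, the approximation of [3] gives a nematic phase for $0.1\le T/J_1\le1.4$. The results of [4] suggest instead that the phase is absent at low temperature, with or without a transverse field.

Call a site occupied if $n_i=(1-\sigma_i^x)/2$ equals 1. Up to a constant, the part of $\hat{\mathcal H}$ that is diagonal in $\hat\sigma^x$ is

$$
E(n)=\sum_p e_p+2(h_x-h_s)\sum_i n_i .
$$

The energy $e_p$ of a plaquette receives $J_1$ from each occupied site, $-2J_1$ from each fully occupied side, and $4|J_2|$ from each fully occupied diagonal:

| Occupied sites | none | one | a side | a diagonal | three | four |
|---|---|---|---|---|---|---|
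| $e_p$ | $0$ | $J_1$ | $0$ | $4J_1+h_s$ | $J_1+h_s$ | $2h_s$ |

With $\beta=1/T$, we use the parameters

$$
\Omega=e^{-2\beta J_1},\quad \mu=2\beta(h_x-h_s),\quad \rho=\frac{\Omega^2}{\mu^2},
$$

$$
\kappa=2(\cosh\beta h_z-1),\quad \xi=\max\{\kappa,\,e^{-\beta\min(J_1,h_s)}\}.
$$

The table suggests a mechanism. A straight line of $s$ occupied sites has weight $\Omega^2e^{-\mu s}$. For small $\mu>0$, such lines have length of order $1/\mu$ and cover a fraction of order $\rho$ of the lattice, like self-assembled rods [11]. They are dilute if $\rho\ll1$, and by Onsager's criterion [12] they should align if $\rho/\mu\gg1$. This points to the window $\Omega\ll\mu\ll\Omega^{2/3}$.

## III. Path Representation and Polymer Method

### A. States and general inequalities

Expanding in $h_z$ on the $N\times N$ torus gives, up to a constant factor,

$$
Z=\int\prod_i d\lambda(\omega_i)\,\exp\Big(-\int_0^\beta E(\omega(t))\,dt\Big).
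$$

Each $\omega_i$ is a $\beta$-periodic path with values in $\{0,1\}$. The measure $\lambda$ gives mass 1 to each constant path and density $h_z^{2j}$ to the ordered jump times of a path with $2j$ jumps. The nonconstant paths have total mass $\kappa$. Let $P_N$ be the resulting probability measure.

By a *state* we mean an infinite-volume Gibbs measure $\nu$ of these paths that is periodic in space, with any period. The expectation of a local operator $O$ is that of a bounded local function of the paths, namely $\mathrm{Tr}(OU)/\mathrm{Tr}\,U$, where $U$ is the time-ordered exponential on the support of $O$ with the other paths fixed.

The local marginals of $P_N$ have uniformly bounded densities, so limit points exist, and they are states. Every state is a mixture of states that are ergodic under $(L\mathbb Z)^2$, where $L$ may be any multiple of its period [13].

Two sites are *adjacent* if they share a plaquette, and $\partial X$ is the set of sites outside $X$ adjacent to it. A site is *empty* if $\omega_i\equiv0$, *static* if $\omega_i\equiv1$, and *fluctuating* otherwise. Nonempty sites are *active*. A plaquette is *horizontal* if one horizontal side is static and the other is empty. *Vertical* plaquettes are defined likewise. The letter $C$ denotes absolute constants.

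A *polymer* $\gamma$ is a finite connected set of sites, each labeled static or fluctuating. It is *present* if it is a component of the active set, with these labels. Its weight $w(\gamma)$ is the Boltzmann factor integrated over its fluctuating paths, with all other sites empty. Thus $Z$ is the partition function of a gas of mutually nonadjacent polymers.

We use four general facts.

**Erasure.** Adding a family $\mathcal A$ of polymers to such a gas multiplies its partition function by at most $\exp\sum_{\gamma\in\mathcal A}w(\gamma)$. Also, conditioning on the paths outside the polymers concerned gives

$$
\nu(\gamma\text{ present})=w(\gamma)\,\nu(\gamma\cup\partial\gamma\text{ empty}),\tag{1}
$$

$$
\nu(\gamma_1,\dots,\gamma_j\text{ present},\,F)\le\nu(F)\prod_i w(\gamma_i).\tag{2}
$$

Here the $\gamma_i$ are distinct, and $F$ is any local event that remains true when a polymer is erased.

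**Chessboard estimate** [14]. Given the paths on two opposite lines of sites, the two halves of the torus are independent and have mirror-image laws. Hence $P_N$ is reflection positive. Tile the torus by $n$ equal rectangles, an even number in each direction. Let $F_i$ be events on a tile that are invariant under its two reflections. For distinct tiles $t_i$,

$$
P_N(F_i\text{ holds on }t_i\text{ for all }i)\le\prod_iP_N(F_i\text{ holds on every tile})^{1/n}.\tag{3}
$$

**Passage to infinite volume.** Changing the boundary condition of a box of side $N-1$ changes its probabilities by at most a factor $e^{O(N)}$. By Jensen's inequality, every bounded function $f$ of the paths in the box satisfies

$$
\nu(f)\le\ln P_N(e^f)+O(N).\tag{4}
$$

**Peierls argument.** Suppose the cells of a rectangular grid are good or bad, and any $m$ given cells are all bad with probability at most $q^m$, with $q$ small. A *cluster* is a maximal set of bad cells connected through sides or corners. Its *hull* is its bounding rectangle.

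At most $C^m$ connected sets of $m$ cells have a given cell in their hull. So clusters are almost surely finite, and a given cell lies in a hull with probability at most $Cq$. No cluster separates two cells that lie outside all hulls, so by planar duality [15] they are joined by a nearest-neighbor path of good cells.

Suppose also that good cells have types, and that neighboring good cells have the same type. Then all cells outside the hulls share one type. In an ergodic state this type is deterministic, and we call it the *type of the state*.

### B. Polymer sums

A static site is *straight* if its only active adjacent sites are two opposite nearest neighbors, both static. The components of straight sites of a polymer are its *segments*, and the components of its other sites are its *knots*. The description of a knot includes its labels and its *ports*, the bonds that join it to segments. Let $k(\gamma)$ be the number of knot sites of $\gamma$.

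The energy $E_D$ of a knot $D$ is the sum of $e_p$ over the plaquettes that meet it. The knot is *transparent* if $E_D=0$ for some assignment of 0 and 1 to its fluctuating sites, and *opaque* otherwise. We distinguish three classes of polymers:

- *Small* polymers have at most one opaque knot.
- *Rods* are straight lines of $s\ge3$ static sites. They have two opaque knots and weight $\Omega^2e^{-\mu s}$.
- *Complex* polymers are all the others.

Write $\sum^0$ for a sum over polymers that have a knot site at the origin.

**Lemma.** For each $z\ge2$ there are $\theta_z>0$ and $C_z$ with the following property. Suppose

$$
\xi\le\theta\le\theta_z,\qquad\kappa+\Omega\le\theta\mu,\qquad\mu\le1,\tag{5}
$$

and put $\tilde w(\gamma)=w(\gamma)z^{k(\gamma)}e^{\mu|\gamma|/2}$. Then

$$
{\sum_{\rm all}}^0\tilde w\le C_z(\kappa+\Omega),\qquad
{\sum_{\rm not\ small}}^{\!\!0}\tilde w\le C_z\frac{\Omega^2}\mu,\qquad
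{\sum_{\rm complex}}^{\!\!0}\tilde w\le C_z\theta\frac{\Omega^2}\mu.\tag{6}
$$

Small polymers satisfy $|\gamma|\le2k(\gamma)^2$. On the torus, the sum of $\tilde w\,e^{-\mu|\gamma|/4}$ over polymers with $|\gamma|\ge N/2$ tends to zero as $N\to\infty$.

The proof is in the Appendix. We take $z=2$ unless stated otherwise. For a nonnegative translation-invariant function $f$, we have $\sum_{\gamma\ni0}f(\gamma)\le\sum^0|\gamma|f(\gamma)$. The Lemma therefore gives

$$
\sum_{\text{small }\gamma\ni0}|\gamma|\,w(\gamma)e^{\mu|\gamma|/2}\le C(\kappa+\Omega).\tag{7}
$$

Under (5), no state has infinite active components. To see this, let $f$ be $\mu/4$ times the number of sites that lie in components of more than $R$ sites, counting only sites farther than $R$ from the boundary of the box. By erasure,

$$
\ln P_N(e^f)\le\sum_{|\gamma|>R}w(\gamma)e^{\mu|\gamma|/4}\le CN^2e^{-\mu R/4}+o(1).
$$

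By (4), the density of such sites tends to zero as $R\to\infty$, and periodicity gives the claim.

## IV. Results and Discussion

### A. Summary of the phase diagram

**Theorem.** For every $\varepsilon\in(0,1/2)$ there is a constant $K$, depending only on $\varepsilon$, such that the following holds whenever $\xi\le1/K$.

**(a) Nematic phase.** If

$$
K(\Omega+\kappa)\le\mu\le\Omega^{2/3}/K,
$$

the states are exactly the mixtures of two distinct states $\nu_H$ and $\nu_V$, which are exchanged by a quarter turn. Both are invariant under all lattice translations. Their connected correlations decay exponentially, with correlation length at most $8/\mu$. In both,

$$
M_x=M_y=0,\qquad\Big|\frac Q{2\rho}-1\Big|\le\varepsilon,\qquad\Big|\frac{1-m_i}{2\rho}-1\Big|\le\varepsilon .
$$

**(b) Paramagnetic phase.** If $\mu\ge K(\Omega^{2/3}+\kappa)$, there is exactly one state, and $Q=M_x=M_y=0$.

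**(c) Stripe phase.** If $\mu\le-K(\Omega+\kappa)$, every state is a mixture of states with $Q\ge1-\varepsilon$ and $\max(M_x,M_y)\ge1-\varepsilon$.

We prove (a) in Sections B–D. Set $\theta=1/K$. The hypotheses give (5), together with

$$
\rho\le\theta^2,\qquad\mu\le\theta\rho .
$$

We will choose a large constant $A$ first, and then take $\theta$ small in terms of $A$.

### B. Orientational order

Choose powers of two $a$ and $b_0$ with

$$
\frac1{400\mu}<a\le\frac1{200\mu},\qquad\frac A\rho\le b_0<\frac{2A}\rho .
$$

For small $\theta$ we have $b_0\le a$. Let $b$ be a power of two between $b_0$ and $a$, and divide the plaquettes into *blocks* of width $a$ and height $b$. The *tile* of a block is the $3a\times3b$ rectangle centered on it.

A block has type H if one of its rows, extended across the tile, consists of horizontal plaquettes. It has type V if one of its columns, extended across the tile, consists of vertical plaquettes. Otherwise it is *bad*.

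Equal or neighboring blocks cannot have different types, since the row and the column would share a plaquette. Erasing a polymer creates no horizontal or vertical plaquette, so it preserves the events "bad" and "not H".

We claim that in every state

$$
\nu(m\text{ given blocks are bad})\le q^m,\qquad q=2e^{-A/2000}.\tag{8}
$$

*Lower bound on $Z$.* Let $Z_s$ be the partition function of the small polymers alone. Keep only these and the horizontal rods. By erasure and (7), forbidding the small polymers that meet or touch a rod of length $s$ reduces their partition function by a factor of at most $e^{C\theta\mu s}$. Hence $Z/Z_s\ge Z'$, the partition function of horizontal rods with weights $w'=\Omega^2e^{-(1+C\theta)\mu s}$.

Multiply these weights by $t\in[0,1]$. The derivative $d\ln Z'/dt$ is the sum over $\gamma$ of $w'(\gamma)$ times the probability that no rod excludes $\gamma$. Using (2) and integrating in $t$,

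$$
\ln Z'\ge\sum_\gamma w'(\gamma)-\frac12\sum_{\gamma,\gamma'\text{ incompatible}}w'(\gamma)w'(\gamma').
$$

A rod of length $s$ excludes $3(s+s'+1)$ horizontal rods of length $s'$. The double sum is therefore at most $CN^2\rho\,\Omega^2/\mu$. For small $\theta$ and large $N$,

$$
\ln(Z/Z_s)\ge0.95\,N^2\Omega^2/\mu.\tag{9}
$$

*Upper bound for bad blocks.* A tile cannot contain both a full row of horizontal plaquettes and a full column of vertical ones. So a bad block satisfies one of two reflection-invariant events:

- $F_1$: the block is not H, and its tile has no full vertical column.
- $F_2$: the block is not V, and its tile has no full horizontal row.

Suppose $F_1$ holds on every tile of a tiling. Then no vertical rod is longer than $6b$, and in one third of the rows no horizontal rod is longer than $6a$. By erasure and (6), the constrained partition function $Z_1$ satisfies

$$
\frac1{N^2}\ln\frac{Z_1}{Z_s}\le\frac23\frac{\Omega^2}\mu+6(a+b)\Omega^2+C\theta\frac{\Omega^2}\mu+o(1)\le0.75\,\frac{\Omega^2}\mu .
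$$

The same holds for $F_2$. Together with (9), this bounds each factor in (3) by $e^{-1.8\rho\mu ab}\le e^{-9A/2000}$. Among any $m$ blocks, at least $m/9$ have tiles in a common tiling. This proves (8) for $P_N$, when $N$ is a large multiple of $6a$.

For a state $\nu$, let $\chi$ be the indicator in (8). Take $n$ translates $\chi_j$ by periods of $\nu$ and of the grid, involving disjoint sets of blocks, with $n$ proportional to $N^2$. Apply (4) to $f=\ln(1+t)\sum_j\chi_j$, for which $P_N(e^f)\le(1+tq^m)^n$. As $N\to\infty$ we get $\nu(\chi)\ln(1+t)\le\ln(1+tq^m)$. Letting $t\to0$ proves (8).

*Choice of orientation.* Let $\nu$ be ergodic under $(L\mathbb Z)^2$, with $a$ dividing $L$. By the Peierls argument, $\nu$ has type H or V at each height $b$.

If a block of height $2b$ is H, so is one of its halves. Thus type H at height $2b$ makes some block of height $b$ an H block with probability at least $(1-Cq)/2>Cq$. This forces type H at height $b$. At $b=a$, reflection in the diagonal exchanges the two types. Therefore either $\nu$ or its mirror image has type H at height $b_0$.

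From now on $b=b_0$, and an ergodic state of type H at this height is called an *H state*.

### C. Absence of positional order

We show that the active sites of two independent samples of H states do not percolate, even when taken together.

The *island* of a cluster of bad blocks is the set of sites of its hull, enlarged by one block on each side. A block traversed by a column of vertical plaquettes is not H, so it lies in a hull. Call a vertical segment *long* if it has at least $2b$ sites. Each site of a long segment, and the knot site at either end, is within vertical distance $b$ of a block traversed by the plaquettes beside the segment. All these sites therefore lie in islands.

It follows that the active sites are covered by the following *objects*:

1. small polymers;
2. horizontal rods;
3. vertical rods of length less than $2b+2$;
4. complex polymers with their long vertical segments removed;
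5. islands.

Each object is indexed by its polymer or cluster. Its weight $W$ is the weight of the whole polymer, or $q^m$ for a cluster of $m$ blocks. By (2) and (8), distinct objects occur together with probability at most the product of their weights.

A *stick* is a horizontal run of $a$ sites or a vertical run of $r=\lceil1/(A\rho)\rceil$ sites. Note that $r\rho\le2/A$ and $1\le b/r\le2A^2$. Let $\varphi(X)$ be the least number of sticks that cover $\partial X$, and let $\ell(X)$ be one plus the diameter of $X$ in the maximum norm. We claim that every stick $S$ satisfies

$$
\sum_{X\text{ meets }S}W(X)\varphi(X)e^{\mu\ell(X)/8}\le\tau:=C\left(A^{-1}+A^2q+A^4\theta\right).\tag{10}
$$

We take the five kinds of object in turn.

1. Here $\varphi\le8|\gamma|$, and $S$ has at most $1/\mu$ sites. By (7), the contribution is at most $C(\kappa+\Omega)/\mu\le C\theta$.

2. A horizontal rod of length $s$ has $\varphi\le C(1+\mu s)$ and meets $S$ in at most $(s+a)r$ positions. Summing against $\Omega^2e^{-7\mu s/8}$ gives at most $Cr\rho\le C/A$.

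3. There are at most $Cb$ lengths and $Cab$ positions, and $\varphi\le CA^2$. The contribution is at most $CA^2\Omega^2ab^2\le CA^4\mu/\rho\le CA^4\theta$.

4. A polymer has at most $2k(\gamma)$ segments, so $\varphi\le C(A^2k(\gamma)+\mu|\gamma|)$. The summand is thus at most $CA^2\tilde w(\gamma)e^{-\mu|\gamma|/4}$. Some knot site lies within vertical distance $2b$ and horizontal distance $|\gamma|$ of $S$. Using the exponential factor, the sum over its position costs at most $Cb/\mu$. By (6), the contribution is at most $CA^2\theta b\rho\le CA^3\theta$.

5. For a cluster of $m$ blocks, $\varphi\le CA^2m$ and $e^{\mu\ell/8}\le C^m$. At most $C^m$ such clusters have an island that meets $S$. The contribution is at most $CA^2q$.

This proves (10). By choosing $A$ and then $\theta$, we can make $\tau$ as small as we wish. In particular, take $\tau\le1/4$.

Now draw independent samples $\omega,\omega'$ from H states $\nu,\nu'$. Suppose a path of sites, each active in at least one sample, leads from a site $i$ to distance $R$. Choose an object $X_1$ of either sample that contains $i$. Given $X_j$, choose an object $X_{j+1}$ containing the site that follows the last visit of the path to $X_j$. Stop when the end of the path is covered.

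These objects are distinct, $X_{j+1}$ meets $\partial X_j$, and $\sum_j\ell(X_j)\ge R$. Sum over such chains, starting with the last object and applying (10) at each step. The probability of such a path is at most

$$
e^{-\mu R/8}\sum_{j\ge1}(2\tau)^j\le e^{-\mu R/8}.\tag{11}
$$

We finish with the exchange argument of [10]. For a finite set $\Lambda$, let $\mathcal S$ be the union of $\Lambda$ with the components of the joint active set that meet $\Lambda\cup\partial\Lambda$. By (11), $\mathcal S$ is finite, and $\partial\mathcal S$ is empty in both samples. Exchanging the samples on $\mathcal S$ leaves $\mathcal S$ unchanged. It also preserves $\nu\otimes\nu'$, because the two samples have the same boundary condition there.

Hence $\nu$ and $\nu'$ agree on every $\Lambda$. There is exactly one H state, $\nu_H$, and every state is a mixture of $\nu_H$ and its mirror image $\nu_V$.

For functions $f$ and $g$ supported in $\Lambda$ and $\Lambda'$, the covariance in $\nu_H$ is the mean of $(f(\omega)-f(\omega'))g(\omega)$. The exchange reverses the sign of this quantity unless $\mathcal S$ meets $\Lambda'$. By (11),

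$$
|\nu_H(fg)-\nu_H(f)\nu_H(g)|\le C|\Lambda|\,\|f\|_\infty\|g\|_\infty\,e^{-\mu\,\mathrm{dist}(\Lambda,\Lambda')/8}.
$$

### D. The order parameters

We first bound the probability in $\nu_H$ that a given site belongs to a polymer other than a horizontal rod.

- Small polymers contribute at most $C(\kappa+\Omega)\le C\theta^2\rho$.
- Complex polymers contribute at most $\sum^0|\gamma|w\le C\theta\rho$.
- Vertical rods shorter than $2b+2$ contribute at most $C\Omega^2b^2\le CA^2\theta^2\rho$.
- A longer vertical rod $\gamma$ forces a specified block not to be H. By (2), it has probability at most $Cq\,w(\gamma)$. These rods contribute at most $Cq\rho$.

The total is at most $C\tau\rho$.

By (10), a stick contains an active site with probability at most $\tau$. By (1), a horizontal rod of length $s$ therefore has probability between $w(\gamma)[1-C\tau(1+\mu s)]$ and $w(\gamma)$. A site belongs to $s$ such rods, a horizontal bond to $s-1$, and a vertical bond to none. Since $\sum_{s\ge3}s\,\Omega^2e^{-\mu s}=\rho(1+O(\mu))$, we obtain, at every site and bond,

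$$
\langle n_i\rangle=\rho(1+O(\tau)),\qquad\langle n_in_j\rangle_{\rm hor}=\rho(1+O(\tau)),\qquad\langle n_in_j\rangle_{\rm ver}=O(\tau\rho).\tag{12}
$$

In particular, $\nu_H\ne\nu_V$. A translate or rotation of $\nu_H$ is again an ergodic state, so it equals $\nu_H$ or $\nu_V$, and (12) decides which. Translations fix $\nu_H$, and a quarter turn maps it to $\nu_V$. Thus $M_x=M_y=0$ exactly.

Finally, $1-m_i=2\langle n_i\rangle$ and $Q=2|\langle n_in_j\rangle_{\rm hor}-\langle n_in_j\rangle_{\rm ver}|$. This completes the proof of (a). ∎

### E. The paramagnetic and stripe phases

*Proof of (b).* Let $\bar\mu=K_0(\Omega^{2/3}+\kappa)$, where $K_0$ is a large absolute constant and $K\ge2K_0$. Then $\bar\mu\le\min(1,\mu)$. The weights decrease with $\mu$, so the bounds of Section III B apply with $\bar\mu$ in place of $\mu$ and $\theta=1/K_0$. They give

$$
\sum_{\gamma\ni0}8|\gamma|\,w(\gamma)e^{\bar\mu|\gamma|/8}\le C(\kappa+\Omega)+C\frac{\Omega^2}{\bar\mu^3}\le\frac14 .
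$$

This is (10) with whole polymers as objects and single sites as sticks. The chain and exchange arguments now apply to any two states. So the state is unique and has every lattice symmetry. ∎

*Proof of (c).* Put $\delta=h_s-h_x\in(0,h_s]$, so that $|\mu|=2\beta\delta$. Up to a constant,

$$
E=\sum_p\left[e_p+\tfrac\delta2(2-n_p)\right],
$$

where $n_p$ counts the occupied sites of $p$. With this normalization a perfect stripe pattern gives $Z\ge1$. By the table, each summand is at least $\bar e_p+\delta\,\mathbf 1[n_p=0]$, where $\bar e_p$ is $e_p$ with $h_s$ replaced by $h_s/2$.

Let $U$ count the plaquettes with four empty sites. Let $I$ count the *irregular* plaquettes, those that are not empty, horizontal or vertical. Each irregular plaquette contains a knot site, so $I\le4\sum_\gamma k(\gamma)$.

Fix a large $A$. Apply the Lemma to the energies $\bar e_p$, with $z=e^{4A}$ and with $\mu_0=(\kappa+\Omega)/\theta_z$ in place of $\mu$. Its hypotheses hold for large $K$, and introducing $\mu_0$ costs a factor of at most $e^{\mu_0N^2}$. We find

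$$
\ln P_N\left(e^{AI+|\mu|U/2}\right)\le C_A(\kappa+\Omega)N^2+o(1).\tag{13}
$$

Now let $a=\lceil A/|\mu|\rceil$, and consider overlapping windows of $2a\times2$ plaquettes placed on the grid $a\mathbb Z\times\mathbb Z$. In a window without irregular plaquettes, a horizontal plaquette forces its whole row to be horizontal, and a vertical one forces its whole column to be vertical. The two kinds therefore cannot coexist in it.

Call a window *striped* if all its plaquettes are horizontal, which can happen in two patterns. Call it *upright* if it has a vertical plaquette and no irregular one. Neighboring windows overlap, so they cannot have different ones of these three types.

Any other window is *bad*. It contains an irregular plaquette or a row of $2a$ empty plaquettes. By (13), the factor in (3) for either event is at most $e^{-A+4aC_A(\kappa+\Omega)+o(1)}\le e^{1-A}$, for large $K$. The windows form four tilings. As in Section B, we obtain (8) for bad windows, with $q=(2e^{1-A})^{1/4}$.

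Every ergodic state thus has one of the three types. If the type is striped, each plaquette shows a fixed stripe pattern with probability at least $1-Cq$, which gives (c) for large $A$. The same follows if the mirror image of the state is striped.

If both are upright, each plaquette is empty with probability at least $1-2Cq$. But (4) and (13) bound the density of empty plaquettes by $2C_A(\kappa+\Omega)/|\mu|\le2C_A/K$. This case is impossible for large $K$. ∎

### F. The role of temperature and of the transverse field

Fix $\varepsilon$ and any $|J_2|/J_1>1/2$. Let $T$ be small and

$$
|h_z|\le c\,Te^{-2J_1/3T},\tag{14}
$$

with $c$ small enough that $\kappa\le\Omega^{2/3}/4K^2$. Part (a) gives an interval of nematic fields $h_x$ of length at least $T\Omega^{2/3}/4K$. Parts (b) and (c) confine all nematic fields to an interval of length at most $KT\Omega^{2/3}$. The width of the phase therefore satisfies

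$$
\frac1{4K}\,Te^{-4J_1/3T}\le\Delta h_x\le K\,Te^{-4J_1/3T}.
$$

Throughout the range of (a), with relative error at most $\varepsilon$,

$$
Q\simeq\frac{T^2e^{-4J_1/T}}{2(h_x-h_s)^2}.
$$

For $h_z=0$, the nematic phase thus exists at every sufficiently low positive temperature, and there is no lower threshold. At $T=0.1J_1$ the scale $Te^{-4J_1/3T}$ is about $10^{-7}J_1$, so a numerical scan can easily miss the phase.

For small $h_z\ne0$, condition (14) shows that the phase persists at least down to

$$
T=\frac{(2/3+o(1))\,J_1}{\ln(J_1/|h_z|)},\qquad h_z\to0.
$$

Any threshold temperature for the existence of the phase, as suggested in [4], must therefore vanish with $h_z$.

We expect the exponent in (14) to be optimal, but have not proved it. At second order in $h_z$, parallel lines at distance two attract each other. This attraction should condense them into stripes once $\beta h_z^2/J_1$ greatly exceeds $\Omega^{2/3}$.

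## V. Conclusions

For every $|J_2|/J_1>1/2$, at low temperature and under (14), the model is striped, then nematic, then paramagnetic as the longitudinal field grows. The nematic phase has exactly two extremal periodic states, both translation invariant. We determined its width up to constant factors and its order parameter asymptotically.

The constants are not optimized, so the theorem does not reach the temperatures used in simulations. It also leaves open the order of the two transitions, and the regime of strong transverse fields explored in [4].

## Appendix: On the convergence of the polymer sums

We prove the Lemma. Constants here may depend on $z$.

**Energy of a knot.** A plaquette that contains a straight site has zero energy at all times. Hence every plaquette of positive energy has all its active sites in one knot.

Fix values of the fluctuating sites of a knot $D$ such that $E_D>0$. We claim that $D$ meets either a plaquette of diagonal type, or two *odd* plaquettes, meaning plaquettes with one or three occupied sites.

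Say that a plaquette is *balanced* at an occupied corner $i$ if the two nearest neighbors of $i$ in it have equal occupation. Going around $i$ shows that an even number of its four plaquettes are balanced there. A balanced plaquette is odd, diagonal or full. Assume that no diagonal plaquette meets $D$.

If no full plaquette meets $D$, some odd one does. It is balanced at one of its sites, and a second plaquette balanced at that site is also odd.

Otherwise, among the full plaquettes that meet $D$, take one with the largest coordinate sum. A second plaquette is balanced at its upper right corner. That plaquette has a larger coordinate sum, so it is odd. The smallest coordinate sum gives another odd plaquette in the same way. This proves the claim.

Consequently, at each time, at most two plaquettes of an opaque knot already carry energy at least $2J_1$.

**Weight of a knot.** Let $u(D)$ be the integral of $\exp(-\int_0^\beta E_D\,dt)$ over the fluctuating paths of $D$. Let $f$ count its fluctuating sites. Let $d$ count the plaquettes that meet $D$, contain no fluctuating site and have positive energy.

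A static site with no fluctuating adjacent site and four plaquettes of zero energy is straight. Hence $|D|\le9f+4d$, and $u(D)\le\xi^{f+d}\le\xi^{|D|/9}$. A transparent knot has $d=0$, and so $f\ge1$. With the claim above, we get

$$
u(D)\le\kappa\min(1,\xi^{|D|/9-1})\quad\text{for transparent }D,
$$

$$
u(D)\le\Omega\min(1,\xi^{|D|/9-2})\quad\text{for opaque }D.
$$

A *tip* is a knot consisting of one static site with one port. It has $u=\Omega$. Every other opaque knot has $u\le\Omega\xi$:

- If $f\ge1$, the fluctuating site supplies the factor $\xi$.
- If $f=0$ and a plaquette meeting $D$ has two diagonally opposite occupied sites, the claim and the table give $E_D\ge2J_1+h_s$.
- Otherwise $D$ and its ports lie on a line, and every site of $D$ is an end of that line. Unless $D$ is a tip, it is an isolated site or pair, of energy $4J_1$.

At most $C^j$ knots of $j$ sites contain the origin. For small $\xi$, the sum of $u(D)(16ez)^{|D|}$ over knots containing the origin is therefore at most $C\Omega$ for tips, $C\Omega\theta$ for other opaque knots, and $C\kappa$ for transparent knots.

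**Summation over trees.** Since $0<\mu\le1$,

$$
\tilde w(\gamma)\le\prod_{\text{knots }D}u(D)(ez)^{|D|}\prod_{\text{segments}}e^{-\mu s/2},
$$

where $s$ is the length of the segment.

Define $\hat u$ by multiplying $u$ by $c\mu/\Omega$ if the knot is opaque, and by a further factor $c/\theta$ if it is not a tip. By (5), for a small constant $c$,

$$
\sum_{D\ni0}\hat u(D)(16ez)^{|D|}\le\mu/2 .
$$

Both multipliers are at least 1 if $\theta_z\le c$.

A polymer is determined by the positions and descriptions of its knots. These can be reached along a spanning tree of segments, and each knot has at most $4|D|$ ports. Let $G_j$ be the total modified weight of branches of depth at most $j$ issuing from a port. Then $G_0=0$, and by induction

$$
G_{j+1}\le\frac2\mu\sum_{D\ni0}\hat u(D)(ez)^{|D|}(1+G_j)^{4|D|}\le1 .
$$

Summing over the root knot with its original weight gives the first bound in (6). With the modified weights the rooted sum is at most $\mu/2$. A polymer that is not small gains a factor of at least $(c\mu/\Omega)^2$ under the modification, which gives the second bound. A polymer whose knots are all tips is a rod. A complex polymer therefore gains a further factor $c/\theta$, which gives the third.

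**Size of small polymers.** Follow a segment into a transparent knot, and give the knot an assignment of zero energy. In that assignment each occupied site of the knot has exactly two occupied adjacent sites, which are opposite nearest neighbors. The line therefore continues through the knot and leaves along another segment in the same direction.

Since the polymer is finite, every straight site lies between two sites of opaque knots in its row or column. If there is no opaque knot, there are no straight sites. If there is exactly one, all straight sites lie in its bounding rectangle. In both cases $|\gamma|\le k(\gamma)+k(\gamma)^2\le 2k(\gamma)^2$.

**The torus.** Polymers and knots with fewer than $N/2$ sites are copies of planar ones. Larger knots still satisfy $u(D)\le\xi^{|D|/9}$, so they add $o(1)$ to the knot sums, and the tree bound remains valid for large $N$. The only polymers without knots are the $2N$ closed lines, each of weight $e^{-\mu N}$. The sum in the last statement of the Lemma is therefore at most $CN^2e^{-\mu N/8}$. ∎

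## References

1. S. Jin, A. Sen, W. Guo and A. W. Sandvik, *Phase transitions in the frustrated Ising model on the square lattice*, arXiv:1212.5339.
2. N. Kellermann, M. Schmidt and F. M. Zimmer, *Quantum Ising model on the frustrated square lattice*, arXiv:1811.04111.
3. A. I. Guerrero, D. A. Stariolo and N. G. Almarza, *Nematic phase in the $J_1$-$J_2$ square lattice Ising model in an external field*, arXiv:1501.04023.
4. E. Domínguez, C. E. Lopetegui and R. Mulet, *The Quantum Cluster Variational Method and the Phase Diagram of the quantum ferromagnetic $J_1$-$J_2$ model*, arXiv:2011.11786.
5. D. Ioffe, Y. Velenik and M. Zahradník, J. Stat. Phys. **122**, 761 (2006).
6. M. Disertori and A. Giuliani, arXiv:1112.5564; Q. He, arXiv:2607.10510.
7. O. J. Heilmann and E. H. Lieb, J. Stat. Phys. **20**, 679 (1979); I. Jauslin and E. H. Lieb, arXiv:1709.05297.
8. Q. He, arXiv:2511.23437 and arXiv:2610.08600.
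9. D. Hadas and R. Peled, *Columnar order in random packings of $2\times2$ squares on the square lattice*, arXiv:2206.01276.
10. J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).
11. J. M. Tavares, B. Holder and M. M. Telo da Gama, Phys. Rev. E **79**, 021505 (2009).
12. L. Onsager, Ann. N. Y. Acad. Sci. **51**, 627 (1949).
13. H.-O. Georgii, *Gibbs Measures and Phase Transitions*, 2nd ed. (De Gruyter, 2011), Chapter 14.
14. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
15. Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).
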